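# Limits of joint Bayesian inference on high-dimensional multivariate binary responses

Claude

*Autonomous unpublished manuscript*

## Abstract

Ecological surveys record the presence of $q$ species at $n$ sites, often with $q$ far larger than $n$. In the multivariate probit model for such data, pairwise generalized posteriors are used as fast substitutes for the marginals of a joint posterior. We show that no joint posterior can match the uniform accuracy of pairwise inference, whatever the prior and the computing budget. The best worst-case error of a joint posterior is of order $\min\{1,\sqrt{\log q/n}\}$ for a single latent correlation, and $\min\{1,\sqrt{q/n}\}$ for the variance of a single latent contrast. An explicit pairwise estimator has error $n^{-1/2}$ for both, in every dimension. The gap persists arbitrarily close to independence, where it appears at a sharp threshold. For species of prevalence one half, every joint posterior fails to be uniformly consistent once $q/n$ exceeds $(1-\sqrt{1-2/\pi})^2\approx0.158$. Below this value, a valid correlation matrix attains the rate $n^{-1/2}$. The threshold is much smaller for rare species, and the gap disappears if the latent variables are observed.

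## 1 Introduction

Joint species distribution models describe how the occurrences of many species depend on one another. A standard choice is the multivariate probit (MVP) model, in which presences are the signs of a Gaussian vector with correlation matrix $\Sigma$ (Ashford and Sowden, 1970; Chib and Greenberg, 1998). With thousands of species, an unstructured $\Sigma$ cannot be estimated well as a whole. The questions asked of it, however, are usually one-dimensional. One wants the correlation between two species, or the variance of a contrast between two groups of species.

Chakraborty, Ou and Dunson (2021) built their two-stage method, bigMVP, on this observation. It analyzes one pair of species at a time, and its marginal distributions concentrate at rate $n^{-1/2}$ however large $q$ is. Their starting aim was to approximate the marginals of a joint posterior that is too expensive to compute. They found good agreement for $q\le7$ and cautioned that a particular joint prior could behave differently for large $q$. This leaves open whether any joint prior delivers such marginals. If one did, pairwise methods would be only a computational convenience.

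Matrices of pairwise tetrachoric correlations have long been known to be indefinite, and they are routinely repaired (Bock, Gibbons and Muraki, 1988). Hansen (2026) studies such repairs under independent entrywise noise. Upper bounds for estimating the whole of $\Sigma$ from binary data are given by Fan et al. (2017) in maximum norm and by Dirksen, Maly and Rauhut (2022) in operator norm. These results do not say whether a valid correlation matrix must lose accuracy on a single question.

The closest earlier work concerns the plug-in property. Building on Robins and Ritov (1997) and Bickel and Ritov (2003), Ritov et al. (2014, Section 4) show that in the white noise model one prior cannot give $\sqrt n$-consistent estimates of all bounded linear functionals; see also Ritov (2025). We take from them the idea of requiring one posterior to serve many functionals. Their obstruction concerns an infinite-dimensional signal in a smoothness class. Ours comes from positive semidefiniteness, without which the MVP likelihood is not defined. It can be quantified exactly, and it can destroy consistency.

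In this article, we determine the best uniform accuracy of joint inference in the MVP model. Up to constants, and with errors capped at one, the rates are as follows.

| Target | Pairwise inference | Best joint inference |
|---|---|---|
| One correlation $\sigma_{jk}$ | $\sqrt{1/n}$ | $\sqrt{\log q/n}$ |
| One contrast variance $a^T\Sigma a$ | $\sqrt{1/n}$ | $\sqrt{q/n}$ |

A joint posterior thus pays, on a single question, the price of answering all the questions at once. We also find the exact ratio $q/n$ at which consistency is lost near independence. Finally, we show that the posterior mean of an isolated correlation is attenuated to the correlation of the binary responses unless $n\sigma_{jk}^2$ is at least of order $\log q$. The lower bounds cover every prior, including sparse, factor and data-dependent priors. Proofs are in the supplementary materials.

## 2 Joint and pairwise inference

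The MVP model for $y_i\in\{0,1\}^q$, $i=1,\dots,n$, is
$$y_{ij}=1(z_{ij}>0),\qquad z_i\sim \mathrm N(\mu,\Sigma)\ \text{ independently}.\tag{1}$$
Here $\mu$ is a vector of unknown intercepts. The matrix $\Sigma=(\sigma_{jk})$ belongs to the set $\mathcal C_q$ of positive semidefinite matrices with unit diagonal. Covariates are treated in Remark 3.2.

We write $\phi$ and $\Phi$ for the standard normal density and distribution function. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$, and $\circ$ is the entrywise product.

### 2.1 Joint inference

A *joint posterior* is any data-dependent probability distribution $\Pi(\cdot\mid y)$ on $\mathcal C_q$. We denote a draw from it by $\Sigma'$. The definition includes the posterior under any prior, which may depend on $n$, $q$ and the data. It also includes variational and tempered posteriors on $\mathcal C_q$, and point estimators with values in $\mathcal C_q$.

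The targets are the variances $a^T\Sigma a$, with $a$ in one of the classes
$$\mathcal A_1=\{(e_j+e_k)/\sqrt2:\ j\ne k\},\qquad \mathcal A_2=\{a\in\mathbb R^q:\ |a|=1\}.$$
For $a\in\mathcal A_1$ the target is $1+\sigma_{jk}$, so this class represents individual correlations.

### 2.2 Pairwise inference

A tetrachoric correlation can have bias of order $1/n$, and such biases can add up to order $q/n$ in a contrast. We therefore use a modified estimator.

Let $p_j=\Phi(\mu_j)$ and $c_{jk}=\mathrm{Cov}(y_{ij},y_{ik})$. The derivative of $c_{jk}$ in $\sigma_{jk}$ is the bivariate normal density at $(\mu_j,\mu_k)$, which is positive. Inverting and applying Taylor's formula gives
$$\sigma_{jk}=g(p_j)g(p_k)\,c_{jk}+c_{jk}^2\,R(p_j,p_k,c_{jk}),\qquad g(p)=1/\phi\{\Phi^{-1}(p)\},\tag{2}$$
with $R$ smooth. Restrict $g$ and $R$ to the compact sets of arguments allowed by Assumption 3.1 below. Extend them to bounded Lipschitz functions on $\mathbb R$ and $\mathbb R^3$, keeping $R$ symmetric in its first two arguments.

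Take three disjoint groups of $\lfloor n/3\rfloor$ sites. Let $\hat c^{(l)}_{jk}$ be the unbiased sample covariance in group $l$, and let $\hat p_j$ be the sample proportion in group 3. Define $T_{jj}=1$ and
$$T_{jk}=g(\hat p_j)g(\hat p_k)\,\hat c^{(1)}_{jk}+\hat c^{(1)}_{jk}\hat c^{(2)}_{jk}\,R(\hat p_j,\hat p_k,\hat c^{(3)}_{jk}).\tag{3}$$
As in bigMVP, each entry uses only two species, and the total cost is $O(nq^2)$. The matrix $T$ need not be positive semidefinite.

## 3 Theory

### 3.1 Assumptions

**Assumption 3.1 (Regularity).** Fix $M\ge1$, $K\ge2$ and $\rho_0\in[1/2,1)$. The parameter $\theta=(\mu,\Sigma)$ lies in
$$\Theta_q=\Big\{(\mu,\Sigma)\in\mathbb R^q\times\mathcal C_q:\ \max_j|\mu_j|\le M,\ \max_{j\ne k}|\sigma_{jk}|\le\rho_0,\ \|\Sigma\|\le K\Big\}.$$

No sparsity is assumed. The law of $y$ is continuous in $\theta$, so the results are unchanged if $\Sigma$ is required to be positive definite. Throughout, $n\ge6$ and $q\ge2$. In Sections 3.2 and 3.3, $c$ and $C$ are positive constants depending only on $(M,K,\rho_0)$.

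### 3.2 Pairwise analysis

**Theorem 3.2.** *For all $n$ and $q$,*
$$\sup_{\theta\in\Theta_q}\ \sup_{|a|=1}\ E_\theta\{a^T(T-\Sigma)a\}^2\le C/n.$$

A single matrix $T$, computed without knowing the question, therefore answers each question at the parametric rate. This holds even for contrasts that involve all $q$ species.

### 3.3 Joint analysis

Put $\epsilon_1^2=\min(1,\log q/n)$ and $\epsilon_2^2=\min(1,q/n)$. Our main result is the following.

**Theorem 3.3.** *For $l=1,2$ and all $n$ and $q$,*
$$c\,\epsilon_l^2\ \le\ \inf_\Pi\ \sup_{\theta\in\Theta_q}\ \sup_{a\in\mathcal A_l}\ E_\theta\!\int\{a^T(\Sigma'-\Sigma)a\}^2\,\Pi(d\Sigma'\mid y)\ \le\ C\epsilon_l^2,$$
*where the infimum is over all joint posteriors. Moreover, for every joint posterior there are $\theta\in\Theta_q$ and $a\in\mathcal A_l$ such that*
$$E_\theta\,\Pi\big(|a^T(\Sigma'-\Sigma)a|>c\,\epsilon_l\mid y\big)>1/100.\tag{4}$$

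The supremum over $a$ is outside the expectation, exactly as in Theorem 3.2. The contrast is fixed before the data are drawn. It follows that a joint posterior can contract uniformly at rate $n^{-1/2}$ for individual correlations only if $q$ stays bounded. It can be uniformly consistent for individual contrasts if and only if $q=o(n)$.

By Theorem 3.2, no lower bound that applies to all estimators can give (4). The proof uses positive semidefiniteness to show that accurate answers to different questions would contradict each other.

**Corollary 3.4.** *Let $n,q\to\infty$. Suppose data-dependent distributions $\Pi^*_{jk}$ on $\mathbb R$ satisfy*
$$\sup_{\theta\in\Theta_q}\max_{j\ne k}E_\theta\Pi^*_{jk}\big(|\sigma'_{jk}-\sigma_{jk}|>M_n/\sqrt n\mid y\big)\to0\quad\text{for all }M_n\to\infty.$$
*Then the marginals $\Pi_{jk}$ of any sequence of joint posteriors satisfy*
$$\liminf_n\ \sup_{\theta\in\Theta_q}\max_{j\ne k}E_\theta\, d_{\rm TV}(\Pi_{jk},\Pi^*_{jk})\ge1/100.$$

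*Proof.* Apply (4) with $l=1$, and take $M_n=c\sqrt n\,\epsilon_1$. ∎

Dimension-free accuracy and agreement with a joint posterior, the two aims behind bigMVP, therefore cannot both hold uniformly.

**Remark 3.1.** The gap is caused by dichotomization. If the $z_i$ were observed, their sample correlation matrix would belong to $\mathcal C_q$ and satisfy the bound of Theorem 3.2.

**Remark 3.2.** Suppose $z_i$ has mean $B^Tx_i$ and the design contains an intercept. All our lower bounds remain valid, since (1) is a submodel. Suppose also that the number of covariates is fixed, the $x_i$ and the columns of $B$ are bounded, and the smallest eigenvalue of $n^{-1}\sum_i x_ix_i^T$ is bounded away from zero. Then the upper bounds for $\mathcal A_1$ extend as well, with a different pairwise estimator. We prove the upper bounds for $\mathcal A_2$ only under (1).

### 3.4 Analysis near independence

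The proof of Theorem 3.3 uses matrices at the boundary of $\mathcal C_q$. Once $q$ is comparable to $n$, the failure occurs in every neighborhood of the identity.

Let all species have the same intercept $\mu_0$, which may be known. Define
$$\Theta_q(\mu_0,\eta)=\{(\mu_0\mathbf 1,\Sigma):\Sigma\in\mathcal C_q,\ \|\Sigma-I\|\le\eta\},$$
$$\kappa=\frac{\phi(\mu_0)^2}{\Phi(\mu_0)\Phi(-\mu_0)},\qquad \gamma_c=\big(1-\sqrt{1-\kappa}\big)^2 .$$
The number $\kappa\in(0,1)$ is the squared correlation between $z_{ij}$ and $y_{ij}$.

**Theorem 3.5.** *Let $n\to\infty$ and $q=q_n$.*

*(a) If $\limsup q/n<\gamma_c$, there are $\eta>0$ and an estimator $\hat\Sigma\in\mathcal C_q$ such that, for all $M_n\to\infty$,*
$$\sup_{\theta\in\Theta_q(\mu_0,\eta)}\sup_{|a|=1}P_\theta\big(|a^T(\hat\Sigma-\Sigma)a|>M_n/\sqrt n\big)\to0.$$

*(b) If $\liminf q/n>\gamma_c$, then for each $\eta>0$ there is $\delta>0$ such that, for all large $n$ and every joint posterior,*
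$$\sup_{\theta\in\Theta_q(\mu_0,\eta)}\sup_{|a|=1}E_\theta\,\Pi\big(|a^T(\Sigma'-\Sigma)a|>\delta\mid y\big)>\delta.$$

The best attainable error jumps from order $n^{-1/2}$ to a constant at $\gamma_c$. The proof of (b) uses only one-factor matrices $\Sigma$. To see where the threshold comes from, note that near independence the natural estimate is $I+(S-I)/\kappa$, with $S$ the sample correlation matrix of the binary data. This matrix becomes indefinite at $q/n=\gamma_c$. Part (b) says that no repair, and no other method with values in $\mathcal C_q$, can get past that point.

The last result concerns one correlated pair among otherwise independent species. Let $E_0$ denote expectation under $\Sigma=I$. Let $E_{jk,\rho}$ denote expectation when $\sigma_{jk}=\rho\in[0,1)$ and all other correlations vanish. Write $r(\rho)$ for the resulting Pearson correlation of $y_{ij}$ and $y_{ik}$. Its Hermite expansion has nonnegative coefficients summing to one, so
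$$\kappa\rho\le r(\rho)\le\kappa\rho+(1-\kappa)\rho^2.$$

**Theorem 3.6.** *For each $\delta>0$ there are $c,C>0$, depending only on $(\delta,\mu_0)$, with the following property. If $n\rho^2\le c\log q$, then the mean $(\bar\sigma_{jk})$ of every joint posterior satisfies*
$$\binom q2^{-1}\sum_{j<k}\big(E_{jk,\rho}\,\bar\sigma_{jk}-E_0\,\bar\sigma_{jk}\big)\le r(\rho)+Cq^{\delta-1/2}.$$

If the prior is invariant under relabeling the species, the bound holds for every pair. The true correlation moves by $\rho$, while the expected posterior mean moves by at most about $\kappa\rho$ for small $\rho$. When $q\ge n^{1+\delta'}$ for some $\delta'>0$, this forces a bias of order $\epsilon_1$ under one of the two models.

## 4 Applications

The threshold of Theorem 3.5 decreases quickly as species become rare.

| Prevalence $\Phi(\mu_0)$ | 0.50 | 0.20 | 0.05 | 0.01 |
|---|---|---|---|---|
| Attenuation $\kappa$ | 0.637 | 0.490 | 0.224 | 0.072 |
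| Critical ratio $\gamma_c$ | 0.158 | 0.082 | 0.014 | 0.0013 |

The bird survey analyzed by Chakraborty et al. (2021) has 141 species and 599 sites. Its ratio $q/n\approx0.24$ exceeds every critical ratio in the table. The comparison is only indicative, since the theorem is asymptotic and assumes a common prevalence. It does show that the threshold lies at ordinary survey dimensions.

## 5 Discussion

Pairwise inference in the MVP model has a statistical advantage that better samplers and better priors cannot remove. To answer each marginal question at the parametric rate uniformly, a method must allow answers that are jointly incompatible with any correlation matrix.

Our lower bounds are worst-case statements. A joint posterior can do well when its structural assumptions are correct, or when it is tailored to a few questions chosen in advance. The upper bounds for joint inference are attained by point estimators in $\mathcal C_q$, and we have not shown that a commonly used prior attains them. It also remains to extend Theorem 3.2 to continuous covariates, and to find the sharp threshold for unequal prevalences.

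---

# Supplementary materials

## S.1 Proofs of results in the main document

Probabilities involving $\Sigma'$ include the randomness of the posterior draw. The quoted facts (F1)–(F4) and Lemmas S1–S3 are in Section S.2.

### S.1.1 Proof of Theorem 3.2

Let $u_i=y_i-Ey_i$. The sample covariance matrix of $N$ sites is
$$\hat c=N^{-1}\sum_i u_iu_i^T-\{N(N-1)\}^{-1}\sum_{i\ne i'}u_iu_{i'}^T.$$
Let $A$ be symmetric with zero diagonal. Lemma S1 gives $\mathrm{Var}(u_i^TAu_i)\le C\|A\|_F^2$ and $\|\mathrm{Cov}(u_i)\|\le K$. The variables $u_i^TAu_{i'}$, $i<i'$, are uncorrelated, with variance at most $K^2\|A\|_F^2$. Hence
$$E\Big\{\sum_{j\ne k}A_{jk}(\hat c^{(l)}_{jk}-c_{jk})\Big\}^2\le C\|A\|_F^2/n.\tag{S.1}$$

Use hats for the values of $g$ and $R$ computed from group 3. By (2) and (3), for $j\ne k$,
$$\begin{aligned}T_{jk}-\sigma_{jk}={}&(\hat g_j\hat g_k+\hat c^{(2)}_{jk}\hat R_{jk})(\hat c^{(1)}_{jk}-c_{jk})+c_{jk}\hat R_{jk}(\hat c^{(2)}_{jk}-c_{jk})\\&+c_{jk}^2(\hat R_{jk}-R_{jk})+c_{jk}(\hat g_j\hat g_k-g_jg_k).\end{aligned}$$
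Multiply by $a_ja_k$ and sum over $j\ne k$. Each of the four sums has $L^2$ norm at most $Cn^{-1/2}$, for the following reasons.

For each of the first two, condition on the other two groups and apply (S.1). The weights satisfy $|A_{jk}|\le C|a_ja_k|$, so $\|A\|_F\le C$.

For the third, $E(\hat R_{jk}-R_{jk})^2\le C/n$ because $R$ is Lipschitz. Also $\sum_{j,k}|a_ja_k|c_{jk}^2\le\max_j\sum_kc_{jk}^2\le K^2$.

For the fourth, the off-diagonal part of $(c_{jk})$ has bounded operator norm. The sum is therefore at most $C\{\sum_ja_j^2(\hat g_j-g_j)^2\}^{1/2}$ in absolute value, and $E(\hat g_j-g_j)^2\le C/n$. ∎

### S.1.2 Proof of Theorem 3.3

**Upper bounds.** We use medians over groups of sites, as in Lugosi and Mendelson (2019). For $l=1$ let $\mathcal N=\mathcal A_1$. For $l=2$ let $\mathcal N$ be a $1/4$-net of the sphere with at most $9^q$ points. Put $k=\lceil\log|\mathcal N|\rceil+3$. If $n<6k$, then $\epsilon_l\ge c$ and the estimator $I$ suffices.

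Otherwise, compute $T$ on each of $k$ disjoint groups of $\lfloor n/k\rfloor$ sites. Let $t_a$ be the median of the $k$ values of $a^TTa$. Each value has mean squared error at most $s^2=Ck/n$. The median errs by more than $xs$ only if at least $k/2$ of the values do. So, for $x\ge1$,
$$P\Big(\max_{a\in\mathcal N}|t_a-a^T\Sigma a|>xs\Big)\le|\mathcal N|\,2^kx^{-k}\le(2e/x)^k.$$
The maximum therefore has second moment at most $Cs^2$.

Let $\hat\Sigma$ minimize $\max_{\mathcal N}|t_a-a^T\hat\Sigma a|$ over $\mathcal C_q$. Its error on $\mathcal N$ is at most twice the maximum above. For $l=2$, conclude with the inequality $\|A\|\le2\max_{\mathcal N}|a^TAa|$ for symmetric $A$.

**A submodel for the lower bounds.** It suffices to prove (4). For bounded $q$, take $\mu=0$ and compare $\Sigma=I$ with the single correlation $\sigma_{12}=c/\sqrt n$. The $\chi^2$ divergence is at most $(1+c^2/n)^n-1$, and Le Cam's two-point argument gives (4). We may thus assume that $m=\lfloor q/3\rfloor$ exceeds a large constant.

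Arrange $3m$ species in $m$ triples, and let the remaining species be independent with intercept zero. For a positive semidefinite $m\times m$ matrix $\Gamma$ with $\|\Gamma\|\le1/2$, let the latent variables at a site be
$$1+w_j+e_{jt},\qquad j\le m,\ t\le3,\qquad w\sim \mathrm N(0,\Gamma).$$
The vectors $(e_{j1},e_{j2},e_{j3})$ are independent of each other and of $w$. They are centered Gaussian with unit variances and correlations $-1/2$, so each sums to zero.

Dividing by $(1+\Gamma_{jj})^{1/2}$ puts this model in the form (1). Its intercepts lie in $[0,1]$, its correlations lie in $[-1/2,1/2]$, and $\|\Sigma\|\le3/2$. It therefore belongs to $\Theta_q$.

For a $q\times q$ matrix $A$, let $[A]$ be the $m\times m$ matrix of averages of its $3\times3$ blocks. Then
$$[\Sigma]_{jk}=\Gamma_{jk}\{(1+\Gamma_{jj})(1+\Gamma_{kk})\}^{-1/2},\qquad[\Sigma']\succeq0\ \text{ for all }\Sigma'\in\mathcal C_q.\tag{S.2}$$

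Let $p_w(b)$ be the probability that a triple shows the pattern $b\in\{0,1\}^3$ given $w_j=w$. Write $o=(0,0,0)$, and let $\mathcal B$ be the set of the other seven patterns. For $w>-1$ the three latent variables have a positive sum, so $p_w(o)=0$. By inclusion–exclusion, each $p_w(b)$ is then a linear combination of a constant and univariate and nonsingular bivariate normal probabilities. It is therefore smooth on $w>-1$. Each $b\in\mathcal B$ corresponds to a planar region with nonempty interior, so $p_0(b)>0$.

**Lower bound for $\mathcal A_1$.** Let $h=c_1\epsilon_1$ with $c_1$ small. Let $P^{jk}$ be the law of the data when $\Gamma_{jk}=\Gamma_{kj}=-h$, all diagonal entries of $\Gamma$ equal $h$, and the other entries vanish. At each site, the triples $j$ and $k$ have joint law $P_2$, and the other triples are independent with law $\bar p$, where
$$P_2(b_1,b_2)=E\,p_w(b_1)p_{-w}(b_2),\qquad \bar p(b)=E\,p_w(b),\qquad w\sim \mathrm N(0,h).$$
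Three nondegenerate Gaussian variables cannot be pairwise opposite. We show that three binary triples can nevertheless look pairwise opposite.

*Step 1. There is a symmetric law $P_3$ on three patterns whose bivariate marginals equal $P_2$, with $\chi^2(P_3\,\|\,P_2\otimes\bar p)\le Ch^2$.*

Let $\pi_o=\bar p(o)$, so that $0<\pi_o\le e^{-1/(2h)}$. Since $P_2(o,o)=0$, the formula $\nu(b)=P_2(o,b)/\pi_o$ defines a probability on $\mathcal B$. For $b,b'\in\mathcal B$, give mass $\pi_o\nu(b)\nu(b')$ to each of $(o,b,b')$, $(b,o,b')$ and $(b,b',o)$. Give no mass to cells containing $o$ more than once.

On $\mathcal B^2$ put $\tilde P=(P_2-\pi_o\,\nu\otimes\nu)/(1-3\pi_o)$. This is symmetric with total mass one. Call its marginal $\tilde p$. On $\mathcal B^3$ put
$$\frac{P_3(b_1,b_2,b_3)}{1-3\pi_o}=\tilde P(b_1,b_2)\tilde p(b_3)+\tilde P(b_1,b_3)\tilde p(b_2)+\tilde P(b_2,b_3)\tilde p(b_1)-2\tilde p(b_1)\tilde p(b_2)\tilde p(b_3).$$
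Summing $P_3$ over all eight values of any one argument gives $P_2$.

Since $Ew=0$, Taylor's formula gives $P_2=p_0\otimes p_0+O(h)$ and $\bar p=p_0+O(h)$. Thus $P_3=p_0^{\otimes3}+O(h)$ on $\mathcal B^3$. It is positive there for small $c_1$, and these cells contribute $O(h^2)$ to the divergence. On the remaining cells $P_3\le C\,P_2\otimes\bar p$, and their mass under $P_2\otimes\bar p$ is at most $3\pi_o=O(h^2)$. This proves Step 1.

*Step 2. The third triple cannot be detected.* Choose distinct indices $J_1,J_2,J_3$ uniformly from $\{1,\dots,m\}$. At each site draw these three triples from $P_3$, and the others independently from $\bar p$. Call the resulting law $Q$.

Given $(J_1,J_2)=(j,k)$, the likelihood ratio of the data with respect to $P^{jk}$ is an average of $m-2$ terms, one for each value of $J_3$. Under $P^{jk}$, conditionally on the triples $j$ and $k$, these terms are independent with mean one. As in the soft covering argument of Wyner (1975), the average is close to one:
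$$\chi^2\big\{Q(\cdot\mid J_1=j,J_2=k)\,\|\,P^{jk}\big\}\le\frac{(1+Ch^2)^n}{m-2}\le\frac{\sqrt m}{m-2}$$
for small $c_1$. The total variation distance is at most $1/10$ for large $m$.

*Step 3. Contradiction.* Suppose that, for every $\theta$, each entry of $\Sigma'$ is within $\delta$ of the truth with probability at least $0.99$. Put $h'=h/(1+h)$. There are 15 correlations among the six species in triples $j$ and $k$. By (S.2), the event
$$[\Sigma']_{jj}\le h'+\delta,\qquad[\Sigma']_{kk}\le h'+\delta,\qquad[\Sigma']_{jk}\le-h'+\delta$$
has $P^{jk}$-probability at least $0.85$.

By Step 2 and symmetry, this event holds for each pair from $\{J_1,J_2,J_3\}$ with $Q$-probability at least $0.75$. With positive probability it holds for all three pairs. Summing the corresponding $3\times3$ submatrix of $[\Sigma']\succeq0$ then gives $0\le-3h'+9\delta$. Hence $\delta\ge h'/3$, which proves (4) for $l=1$.

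**Lower bound for $\mathcal A_2$.** Let $h=c_2\epsilon_2$ with $c_2$ small. Let $v=\omega/\sqrt m$, with $\omega$ uniform on $\{-1,1\}^m$. We compare $\Gamma=0$ with $\Gamma=hvv^T$. The unit vector $a$ with entries $v_j/\sqrt3$ on triple $j$ satisfies $a^TAa=3v^T[A]v$. By (S.2), the target is $0$ in the first model and $3h/(1+h/m)\ge2h$ in the second.

*Step 1. Reduction to Gaussian data.* Let $G$ be standard normal, and let $H_s$ be the monic Hermite polynomials. By linear independence, there are bounded functions $\psi_1,\psi_2,\psi_3$ supported on $[-1,1]$ with $E\psi_t(G)H_s(G)=1(s=t)$ for $0\le s\le3$. For a small constant $\tau>0$,
$$\mathsf K(b\mid x)=p_0(b)+\sum_{t=1}^3\tau^t\psi_t(x)\,\partial_w^tp_w(b)\big|_{w=0}$$
is a Markov kernel. Indeed, it sums to one, vanishes at $o$, and is positive on $\mathcal B$.

The functions $w\mapsto E\,\mathsf K(b\mid G+w/\tau)$ and $w\mapsto p_w(b)$ are bounded, are smooth near zero, and agree there to third order. Their difference is thus at most $Cw^4$ for all $w$.

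Let $X$ have $n$ independent $\mathrm N(0,I+\Gamma/\tau^2)$ rows, and apply $\mathsf K$ to each entry. For $\Gamma=0$ this reproduces the binary model exactly. For $\Gamma=hvv^T$ the total variation error is at most $Cnm(h/m)^2\le0.05$ for small $c_2$. Draw $\Sigma'$ from the posterior of the simulated data, and put $V=3[\Sigma']\succeq0$.

*Step 2. Two properties of the Gaussian model.* Write $\beta=h/\tau^2$. Let $G_0$ be the law of $X$ for $\Gamma=0$, and let $G_1$ be its law averaged over $v$. For an independent copy $v'$, the usual second moment calculation (Perry et al., 2018) gives
$$1+\chi^2(G_1\|G_0)=E\{1-\beta^2(v^Tv')^2\}^{-n/2}\le Ee^{n\beta^2(v^Tv')^2}\le(1-2n\beta^2/m)^{-1/2}.$$
So $d_{\rm TV}(G_0,G_1)\le0.05$ for small $c_2$.

Under $G_1$, the law of $\omega$ given $X$ is proportional to $\exp(\omega^TJ\omega/2)$, where
$$J=\frac{\beta}{m(1+\beta)}\{X^TX-\lambda_{\min}(X^TX)I\}\succeq0.$$
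With $G_0$-probability at least $0.99$, we have $\|X^TX-nI\|\le C(\sqrt{nm}+m)$. For small $c_2$ this implies $\|J\|\le1/2$. Lemma S2 then gives $E(vv^T\mid X)\preceq2I/m$.

*Step 3. Contradiction.* Suppose that, for every $\theta$, each contrast is within $\delta$ of the truth with probability at least $0.99$. Under $G_0$, with $v$ drawn independently, $P(v^TVv>\delta)\le0.01$.

For fixed nonzero $V\succeq0$ we have $E(\omega^TV\omega)^2\le3(\mathrm{tr}V)^2$. The Paley–Zygmund inequality gives $P\{v^TVv>\mathrm{tr}V/(2m)\}\ge1/12$. Therefore $G_0(\mathrm{tr}V>2m\delta)\le0.12$.

It follows that the event $\{\mathrm{tr}V\le2m\delta,\ \|J\|\le1/2\}$ has $G_1$-probability at least $0.82$. Given $X$, the matrix $V$ is independent of $v$, so $E(v^TVv\mid X,V)\le4\delta$ on this event. Markov's inequality gives $P(v^TVv\le8\delta)\ge0.41$.

On the other hand, Step 1 and the assumed accuracy give $P(v^TVv\ge2h-\delta)\ge0.94$. The two events intersect, so $\delta\ge2h/9$. This proves (4) for $l=2$. ∎

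### S.1.3 Proof of Theorem 3.5

Put $p=\Phi(\mu_0)$ and $\xi_{ij}=(y_{ij}-p)/\sqrt{p(1-p)}$. Let $\Xi=(\xi_{ij})$, with rows $\xi_i$.

**Part (a).** Take $\gamma<\gamma_c$ with $q\le\gamma n$ for large $n$. Choose $\alpha>0$ so that $\gamma'=\gamma/(1-2\alpha)$ also lies in $(0,\gamma_c)$. Split the sites in proportions $1-2\alpha,\alpha,\alpha$. Let $S_l$ be the off-diagonal part of the average of $\xi_i\xi_i^T$ over group $l$.

With the intercept known, (2) reads $\sigma=r/\kappa+r^2R_0(r)$, where $r$ is the binary correlation and $R_0$ is bounded and Lipschitz. Applying $R_0$ entrywise, put
$$T=I+S_1/\kappa+S_1\circ S_2\circ R_0(S_3).$$
For $\eta\le1/2$, the argument of Section S.1.1 gives mean squared error $O(1/n)$ for every contrast. Let $\hat\Sigma=T$ if $T\succeq0$, and $\hat\Sigma=I$ otherwise. It remains to show that $P(T\succeq0)\to1$ uniformly when $\eta$ is small. The bounds on random matrices below hold with probability tending to one uniformly, and constants may depend on $\alpha$.

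*The linear term.* Write $z_i=\mu_0\mathbf 1+\sqrt{1-\eta}\,G_i+\sqrt\eta\,\zeta_i$. Here $G_i$ is standard normal, and $\zeta_i$ is independent Gaussian with covariance $I+(\Sigma-I)/\eta$. This covariance is a correlation matrix of norm at most 2. Let $\xi_i^\circ$ be the standardized responses generated by $\mu_0\mathbf 1+G_i$, and put $d_i=\xi_i-\xi_i^\circ$.

Each $d_{ij}$ is centered and bounded, and $P(d_{ij}\ne0)\to0$ as $\eta\to0$. Hence $Ee^{sd_{ij}}\le e^{b_\eta^2s^2/2}$ for all $s$, with $b_\eta\to0$. Conditioning on $\zeta_i$, then applying (F3) and Jensen's inequality, gives for $s\in\mathbb R^q$
$$Ee^{s^Td_i}\le\prod_j(Ee^{2s_jd_{ij}})^{1/2}\le e^{b_\eta^2|s|^2}.$$
A union bound over $1/4$-nets of the two unit spheres yields $\|\Xi-\Xi^\circ\|\le Cb_\eta\sqrt n$.

The entries of $\Xi^\circ$ are independent, so (F1) applies after adding columns if necessary. The diagonal sample second moments tend to one uniformly. We obtain $\|S_2\|\le C$ and
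$$\lambda_{\min}(I+S_1/\kappa)\ge\kappa^{-1}\{(1-\sqrt{\gamma'})^2-(1-\kappa)\}-Cb_\eta-o(1).$$
The first term on the right is positive because $\gamma'<\gamma_c$.

*The quadratic term.* Hoeffding's inequality gives $|(S_l)_{jk}|\le|\sigma_{jk}|+C\sqrt{\log n/n}$ for all $j\ne k$. Also $\sum_{k\ne j}\sigma_{jk}^2\le\eta^2$. Bounding the operator norm by the largest absolute row sum,
$$\|S_1\circ S_2\circ R_0(S_3)-R_0(0)\,S_1\circ S_2\|\le C\eta^3+o(1).$$
Given group 2, the matrix $S_1\circ S_2$ is an average of the independent matrices $\mathrm{diag}(\xi_i)S_2\,\mathrm{diag}(\xi_i)$, whose norms are bounded. By (F4), it is within $o(1)$ of $(ES_1)\circ S_2$. The off-diagonal entries of $ES_1$ are $\kappa\sigma_{jk}+O(\sigma_{jk}^2)$, so
$$\|(ES_1)\circ S_2\|\le\|ES_1\|\,\|S_2\|\le C\eta.$$
Taking $\eta$ small proves (a).

**Part (b).** If the claim fails, then along a subsequence some joint posteriors are uniformly consistent for contrasts on $\Theta_q(\mu_0,\eta)$. We may make surplus species independent and discard them. So assume that $\gamma_n=q/n\to\gamma\in(\gamma_c,1)$.

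Let $P_0$ be the law of the data under $\Sigma=I$. Let $S=\Xi^T\Xi/n$, with eigenvalues $s_k$ and orthonormal eigenvectors $v_k$. Because $\Sigma'\in\mathcal C_q$,
$$\nu_n=q^{-1}\sum_k(v_k^T\Sigma'v_k)\,\delta_{s_k}$$
is a probability measure. We show that consistency forces it to converge, under $P_0$, to a signed measure with a negative part.

Fix a small $t_0>0$, and let $W=\{w\in\mathbb R^q:|w|^2\le t_0,\ \sum_jw_j^4\le1/q\}$. For $w\in W$ put
$$\lambda=w/\sqrt{\kappa(1-|w|^2)},\qquad\Sigma_w=I+\lambda\lambda^T-\mathrm{diag}(\lambda_j^2).\tag{S.3}$$
Then $\|\Sigma_w-I\|\le|\lambda|^2\le\eta$. Moreover,
$$w^T\Sigma_ww=\Upsilon(|w|^2)+O(1/q),\qquad \Upsilon(t)=t+\frac{t^2}{\kappa(1-t)}.$$

*Step 1. A tilted law.* Fix a large number $u$. Let $Q'$ be the law of $(\Xi,w)$ given by
$$N_n^{-1}\,1_W(w)\exp\{-n\,w^T(uI-S)w/2\}\,P_0(d\Xi)\,dw,$$
where $N_n$ is the normalizing constant. Given $w$, the rows of $\Xi$ are independent, with density proportional to $e^{(w^T\xi)^2/2}$ relative to independence.

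By Lemma S3, this conditional law has $\chi^2$ divergence at most $(1+C/q)^n=O(1)$ from the MVP model with matrix $\Sigma_w$. Uniform consistency and the Cauchy–Schwarz inequality therefore give
$$w^T\Sigma'w-\Upsilon(|w|^2)\to0\quad\text{in }Q'\text{-probability}.\tag{S.4}$$

*Step 2. Transfer to independent data.* Under a second law $Q$, draw $\Xi$ from $P_0$ and then $w\sim \mathrm N[0,\{n(uI-S)\}^{-1}]$. We work on the event $\|S\|\le5$, whose probability tends to one by (F1). Off this event, set $w=0$.

Put $t_u=\gamma\,m_\gamma(u)$, with $m_\gamma$ as in (F1). Under $Q$ we have $|w|^2\to t_u$ in probability, and $t_u<t_0/2$ for large $u$. Also
$$E\Big(\sum_jw_j^4\ \Big|\ \Xi\Big)\le\frac{3}{q(u-5)^2}.$$
By Gaussian concentration, the $\ell_4$ norm of $w$ fluctuates by $O(n^{-1/2})=o(q^{-1/4})$. Hence $Q(w\in W)\to1$ for large $u$.

On $\{w\in W,\ \|S\|\le5\}$,
$$dQ/dQ'=N_n\,(n/2\pi)^{q/2}\det(uI-S)^{1/2}.\tag{S.5}$$
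We claim that this ratio is bounded in $Q$-probability. A similar determinant governs the Gaussian spiked model of Onatski, Moreira and Hallin (2013).

Lemma S3 and polar coordinates give
$$N_n\le\frac{C\pi^{q/2}}{\Gamma(q/2)}\int_0^{t_0}e^{nH(t)/2}\,\frac{dt}t,\qquad H(t)=\gamma_n\log t-ut-\log(1-t).$$
For small $t_0$, the function $H$ is uniformly strongly concave on $(0,t_0]$. By the equation in (F1), its maximizer is $t^*=\gamma_nm_{\gamma_n}(u)$. So the integral is at most $Cn^{-1/2}e^{nH(t^*)/2}$. Stirling's formula gives
$$N_n\le C(2\pi/n)^{q/2}\exp\big[n\{H(t^*)+\gamma_n-\gamma_n\log\gamma_n\}/2\big].$$
Next,
$$H(t^*)+\gamma_n-\gamma_n\log\gamma_n=-\gamma_n\int\log(u-s)\,dF_{\gamma_n}(s).$$
Indeed, both sides have derivative $-t^*$ in $u$, and both equal $-\gamma_n\log u+o(1)$ as $u\to\infty$. The determinant estimate in (F1) now shows that (S.5) is $O_P(1)$.

Thus (S.4) also holds under $Q$. Consequently $w^T\Sigma'w\to\Upsilon(t_u)$ in $Q$-probability.

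*Step 3. The limit of $\nu_n$.* Under $Q$ and given $(\Xi,\Sigma')$, the variable $D=w^T\Sigma'w-\Upsilon(t_u)$ is a Gaussian polynomial of degree two. Conditionally, hypercontractivity gives $ED^4\le81(ED^2)^2$. By the Paley–Zygmund inequality, $D^2\ge(ED)^2/2$ with conditional probability at least $1/324$. Since $D\to0$ in probability, its conditional mean also tends to zero in probability.

The conditional mean of $w^T\Sigma'w$ is $\gamma_n\int(u-s)^{-1}d\nu_n(s)$. Hence, under $P_0$ and for every large $u$,
$$\int\frac{d\nu_n(s)}{u-s}\ \to\ m_\gamma(u)\Big\{1+\frac{t_u}{\kappa(1-t_u)}\Big\}=\int\frac{s-1+\kappa}{\kappa\,(u-s)}\,dF_\gamma(s)$$
in probability. The equality uses
$$\int\frac{s-1}{u-s}\,dF_\gamma(s)=(u-1)m_\gamma(u)-1=\frac{m_\gamma(u)\,t_u}{1-t_u}.$$

The closed span in $C[0,5]$ of the functions $(u-s)^{-1}$, with $u$ large, contains all polynomials. It is therefore all of $C[0,5]$. So for every continuous $f$,
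$$\int f\,d\nu_n\to\kappa^{-1}\int f(s)\,(s-1+\kappa)\,dF_\gamma(s)\quad\text{in probability}.$$
Since $\gamma_c<\gamma<1$, the lower edge $(1-\sqrt\gamma)^2$ of $F_\gamma$ lies below $1-\kappa$. Take $f(s)=(1-\kappa-s)_+$. The left side is nonnegative and the right side is negative, a contradiction. ∎

### S.1.4 Proof of Theorem 3.6

We may assume $q\ge4$. Write $r=r(\rho)$. The likelihood ratio of the model with the correlated pair $(j,k)$ against independence is
$$L_{jk}=\prod_{i=1}^n(1+r\,\xi_{ij}\xi_{ik}).$$
Take disjoint sets $I_1,I_2$ of $m=\lfloor q/2\rfloor$ species, and let $D=(L_{jk}-1)_{j\in I_1,k\in I_2}$. The posterior mean belongs to $\mathcal C_q$, so its $I_1\times I_2$ block has nuclear norm at most $m$. Therefore
$$\frac1{m^2}\sum_{j\in I_1,\,k\in I_2}(E_{jk,\rho}-E_0)\,\bar\sigma_{jk}=\frac1{m^2}E_0\sum_{j,k}\bar\sigma_{jk}D_{jk}\le\frac{E_0\|D\|}m.\tag{S.6}$$

For nonempty $U\subset\{1,\dots,n\}$, put $\xi_{Uk}=\prod_{i\in U}\xi_{ik}$. For each $k$ these variables are orthonormal under independence, and
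$$D_{jk}=\sum_Ur^{|U|}\xi_{Uj}\xi_{Uk}.$$
Let $A$ be the matrix with entries $r^{|U|}\xi_{Uk}$, with rows indexed by $k\in I_2$. Given the species in $I_2$, the rows of $D$ are independent with second moment matrix $AA^T$. The rows of $A$ are independent, and their second moment matrix has norm $r^2$. This is the tensorization of maximal correlation (Witsenhausen, 1975).

Fix an integer $s\ge4/\delta$. Since the $\xi_{ij}$ are bounded and centered, $E_0L_{jk}^{2s}\le(1+C_sr^2)^n$. By Jensen's inequality, both $E_0\max_{j,k}D_{jk}^2$ and $E_0\max_k|A_k|^2$ are at most
$$\Lambda=(m^2E_0D_{jk}^{2s})^{1/s}\le Cm^{2/s}e^{C_sn\rho^2}\le Cq^\delta,$$
provided $c$ is small. Applying (F2) first to $D$ and then to $A$ gives
$$E_0\|D\|\le\sqrt m\,E_0\|A\|+C\sqrt{m\Lambda\log m}\le mr+C\sqrt{m\Lambda\log m}.$$
Insert this into (S.6) and average over $(I_1,I_2)$. ∎

### S.1.5 Proofs of Remarks 3.1 and 3.2

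**Remark 3.1.** Centering reduces the latent data to $N=n-1$ independent $\mathrm N(0,\Sigma)$ rows, with columns $Z_j$. The estimate of $a^T\Sigma a$ is $F=\big|\sum_ja_jZ_j/|Z_j|\big|^2$.

By Hermite expansion, the sample correlation matrix has mean $\sum_{k\ge1}\alpha_k\Sigma^{\circ k}$. Here $\alpha_k\ge0$, $\sum_k\alpha_k=1$ and $\alpha_1=(E|Z_1|)^2/N\ge1-1/N$. Since $0\preceq\Sigma^{\circ k}\preceq KI$, the bias is at most $K/N$, and $EF\le K$.

The Gaussian Poincaré inequality gives
$$\mathrm{Var}\,F\le4K\sum_ja_j^2\,E(F/|Z_j|^2)\le C(EF^2)^{1/2}/n.$$
Together with $EF\le K$, this yields $\mathrm{Var}\,F\le C/n$.

**Remark 3.2.** Let $\hat\beta_j$ maximize $\sum_i\{y_{ij}x_i^T\beta-\int_0^{x_i^T\beta}\Phi\}$ over a fixed ball containing the true coefficients. Strong concavity gives
$$|\hat\beta_j-\beta_j|\le C\Big|n^{-1}\sum_ix_i(y_{ij}-Ey_{ij})\Big|.$$
Choose $\hat\sigma_{jk}\in[-\rho_0,\rho_0]$ so that the average fitted probability of co-occurrence is closest to $n^{-1}\sum_iy_{ij}y_{ik}$. That probability is Lipschitz in the coefficients, and its derivative in $\sigma_{jk}$ is bounded away from zero. Hoeffding's inequality gives
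$$P(|\hat\sigma_{jk}-\sigma_{jk}|>t)\le Ce^{-cnt^2}.$$
This is the pairwise bound. Projecting $(\hat\sigma_{jk})$ onto $\mathcal C_q$ in maximum norm gives the joint bound. ∎

## S.2 Auxiliary results

We use the following published facts.

**(F1)** Let $\Xi$ be $n\times q$ with independent entries from a fixed bounded law of mean zero and variance one. Let $q/n\to\gamma\in(0,1)$ and $S=\Xi^T\Xi/n$. The spectral distribution of $S$ converges to the Marchenko–Pastur law $F_\gamma$. The extreme eigenvalues converge to the edges $(1\pm\sqrt\gamma)^2$ of its support (Bai and Yin, 1993). For $u>5$, the transform $m_\gamma(u)=\int(u-s)^{-1}dF_\gamma(s)$ satisfies
$$u=1/m_\gamma(u)+1/\{1-\gamma m_\gamma(u)\}.$$
By the tightness statement in Bai and Silverstein (2004, Theorem 1.1),
$$\log\det(uI-S)-q\int\log(u-s)\,dF_{q/n}(s)=O_P(1).$$

**(F2)** If $A$ has $m\ge2$ independent rows $A_k$ with common second moment matrix $\Omega$, then $E\|A\|\le\sqrt{m\|\Omega\|}+C(\log m\cdot E\max_k|A_k|^2)^{1/2}$. This is Rudelson's inequality in the form of Vershynin (2012, Theorem 5.48).

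**(F3)** If $\zeta$ is centered Gaussian with unit variances and covariance at most $2I$, then $E\prod_jf_j(\zeta_j)\le\prod_j\{Ef_j(\zeta_j)^2\}^{1/2}$ for nonnegative $f_j$ (Chen, Dafnis and Paouris, 2015, Theorem 1).

**(F4)** The average of $N$ independent centered symmetric $q\times q$ matrices of norm at most $b$ has norm exceeding $t$ with probability at most $2qe^{-Nt^2/(8b^2)}$ (Tropp, 2012, Theorem 1.3).

For results related to the next lemma, see Barber and Kolar (2018) on linear forms and Cheng and Chen (2026) on quadratic forms. We need a version with no lower bound on the eigenvalues of $\Sigma$.

**Lemma S1.** *Let $y$ be one observation from (1), and let $u=y-Ey$. For any $\mu$ and $b$, $\mathrm{Var}(b^Tu)\le\|\Sigma\|\,|b|^2/\pi$. Under Assumption 3.1, $\mathrm{Var}(u^TAu)\le C\|A\|_F^2$ for every symmetric $A$ with zero diagonal.*

*Proof.* By continuity, assume $\Sigma\succ0$. For $F:\{0,1\}^q\to\mathbb R$, let $D_jF$ be the change in $F$ when $y_j$ goes from 0 to 1. We first show that
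$$\mathrm{Var}\,F(y)\le\pi^{-1}\|\Sigma\|\sum_jE\{(D_jF)^2\mid z_j=0\}.\tag{S.7}$$
Let $Z_t=\mu+\Sigma^{1/2}B_t$ for a standard Brownian motion $B$, with $z=Z_1$. Put $F_t(x)=E\{F(y)\mid Z_t=x\}$. Itô's formula gives
$$\mathrm{Var}\,F\le\|\Sigma\|\int_0^1\sum_jE\{\partial_jF_t(Z_t)\}^2\,dt.$$
With $\phi_s$ the $\mathrm N(0,s)$ density, $\partial_jF_t(x)=\phi_{1-t}(x_j)\,E(D_jF\mid Z_t=x,\,z_j=0)$. Bound one factor $\phi_{1-t}$ by its maximum and use Jensen's inequality. This gives
$$E\{\partial_jF_t(Z_t)\}^2\le\{2\pi(1-t)\}^{-1/2}\,\phi(\mu_j)\,E\{(D_jF)^2\mid z_j=0\}.$$
Integration in $t$ proves (S.7), and the first claim follows.

For $F=u^TAu$ we have $D_jF=2\sum_kA_{jk}u_k$. Given $z_j=0$, the other coordinates have covariance of norm at most $K$ and variances at least $1-\rho_0^2$. By the first claim, the conditional variance of $D_jF$ is at most $C\sum_kA_{jk}^2$. Moreover $|E(u_k\mid z_j=0)|\le C|\sigma_{jk}|$, and $\sum_k\sigma_{jk}^2\le K$. So the squared conditional mean obeys the same bound. Summing over $j$ in (S.7) completes the proof. ∎

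The next lemma and its proof are a special case of the argument of Bauerschmidt and Bodineau (2019).

**Lemma S2.** *If $\omega\in\{-1,1\}^m$ has law proportional to $\exp(\omega^TJ\omega/2)$ with $0\preceq J\preceq I/2$, then $E\omega\omega^T\preceq2I$.*

*Proof.* Let $\zeta=J^{1/2}\omega+G$, with $G$ an independent standard normal vector. Given $\zeta$, the $\omega_j$ are independent with means $\tanh(J^{1/2}\zeta)_j$. The density of $\zeta$ is proportional to $e^{-|\zeta|^2/2}\prod_j\cosh(J^{1/2}\zeta)_j$. Its negative logarithm has Hessian at least $I/2$, so it satisfies the Poincaré inequality with constant 2. Hence $\mathrm{Var}(b^T\omega)\le|b|^2+2\|J\||b|^2\le2|b|^2$. Finally, $E\omega=0$ by symmetry. ∎

**Lemma S3.** *Let $\xi$ be one vector of standardized responses, and let $Z(w)=E_0e^{(w^T\xi)^2/2}$. There are $t_0,C>0$, depending only on $\mu_0$, such that the following holds when $t=|w|^2\le t_0$. With $\varepsilon^2=\sum_jw_j^4$,*
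$$|\sqrt{1-t}\,Z(w)-1|\le C\varepsilon^2.$$
*Moreover, the law with density $e^{(w^T\xi)^2/2}/Z(w)$ relative to independence has $\chi^2$ divergence at most $C\varepsilon^2$ from the MVP law with the matrix $\Sigma_w$ of (S.3).*

*Proof.* Let $f$ be standard normal, and let $\Lambda(s)=\log E_0e^{s\xi_1}$. All Gaussian integrals below are bounded once $t_0$ is small. We have
$$Z(w)=E_f\,e^{f^2t/2+\Delta(f)},\qquad\Delta(f)=\sum_j\{\Lambda(fw_j)-f^2w_j^2/2\}.$$
The derivatives of $\Lambda$ of orders two to four are bounded, and $\sum_j|w_j|^3\le\varepsilon$. Hence
$$|\Delta(f)|\le C\min(f^2t,\ |f|^3\varepsilon),\qquad\Delta(f)=\tfrac16\Lambda'''(0)f^3\sum_jw_j^3+O(f^4\varepsilon^2).$$
Expand $e^\Delta=1+\Delta+O(\Delta^2e^{|\Delta|})$. The cubic term integrates to zero by symmetry, which proves the first claim.

For $b\in\mathbb R^q$ put $\Psi(b)=\prod_j(1+b_j\xi_j)$, and let $\|\cdot\|_2$ be the $L^2$ norm under independence. Products of distinct $\xi_j$ are orthonormal. So, if $|b|,|b'|\le\varrho$,
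$$\|\Psi(b)\|_2\le e^{\varrho^2/2},\qquad\|\Psi(b)-\Psi(b')\|_2^2\le\sum_{k\ge1}\frac{|b^{\otimes k}-b'^{\otimes k}|^2}{k!}\le e^{2\varrho^2}|b-b'|^2.\tag{S.8}$$
We compare both densities with $\ell^\circ=E_f\Psi(\sqrt\kappa\,f\lambda)$.

Conditioning on the common factor shows that the MVP density is $\ell=E_f\Psi\{b(f)\}$, where
$$b_j(f)=\Big\{\Phi\Big(\frac{\mu_0+\lambda_jf}{\sqrt{1-\lambda_j^2}}\Big)-p\Big\}\Big/\sqrt{p(1-p)}.$$
We have $|b_j(f)|\le C|\lambda_j|(1+|f|)$ and $|b_j(f)-\sqrt\kappa\,\lambda_jf|\le C\lambda_j^2(1+f^2)$. By (S.8), $\|\ell-\ell^\circ\|_2\le C\varepsilon$.

Since $\xi_j$ takes two values, $e^{s\xi_j}=e^{\Lambda(s)}\{1+\Lambda'(s)\xi_j\}$. With $\Lambda'$ applied entrywise, it follows that
$$e^{(w^T\xi)^2/2}=E_f\big[e^{f^2t/2+\Delta(f)}\,\Psi\{\Lambda'(fw)\}\big].$$
Now $|\Lambda'(s)|\le C|s|$ and $|\Lambda'(s)-s|\le Cs^2$. By (S.8) and the bounds on $\Delta$, the last display is within $C\varepsilon$ in $L^2$ of
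$$E_f\{e^{f^2t/2}\Psi(fw)\}=(1-t)^{-1/2}\ell^\circ.$$
Combining this with the first claim gives $\|e^{(w^T\xi)^2/2}/Z(w)-\ell\|_2\le C\varepsilon$.

Finally, Jensen's inequality and $(\log\Phi)''\ge-1$ give
$$\log\ell\ge\sum_jE_f\log\{1+b_j(f)\xi_j\}\ge-C|\lambda|^2.$$
Thus $\ell$ is bounded below by a positive constant. The $\chi^2$ divergence is therefore at most a constant times the squared $L^2$ distance. ∎
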